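\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\mybox}{\mathbin{\square}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Counting Proof of the Tight Bound for\\ Hypercube Minor-Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hogan, Michel, Scott, Tamitegama, Tan and Tsarev used expanders to prove that, for an absolute constant $C$, some graph with at most $C\cdot 2^d/d$ edges and no isolated vertices is not a minor of the hypercube $Q_d$. We give a short counting proof that needs no expanders and works with $C=51$ for every $d\ge 1$. The excluded graph is a union of two paths. We also simplify the proof of the matching lower bound of Benjamini, Kalifa and Tzalik.
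\end{abstract}

\section{Introduction}

Universality problems ask for a single host graph that contains all members of a given class. Their study goes back to Rado \cite{Rado}, and the answers depend on what containment means. For instance, some countable planar graph contains all the others as minors \cite{DK}, although none contains them all as subgraphs \cite{Pach}.

Here we consider minors of a finite host. Recall that $G$ is a \emph{minor} of $F$ if there are disjoint nonempty connected sets $B_v\subseteq V(F)$ for $v\in V(G)$, called \emph{branch sets}, such that $F$ has an edge between $B_u$ and $B_v$ whenever $uv\in E(G)$. Following Benjamini, Kalifa and Tzalik \cite{BKT}, call $F$ \emph{$m$-minor-universal} if its minors include all graphs that have at most $m$ edges and no isolated vertices. Our host is the hypercube $Q_d$, the graph on $\{0,1\}^d$ in which $x$ and $y$ are adjacent when $\norm{x-y}_1=1$.

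It was shown in \cite{BKT} that the largest $m$ for which $Q_d$ is $m$-minor-universal is $\Omega(2^d/d)$ and $O(2^d/\sqrt d)$. Hogan, Michel, Scott, Tamitegama, Tan and Tsarev closed this gap.

\begin{theorem}[Theorem 3.1 in \cite{HMSTTT}]\label{thm:main}
For some absolute constant $C>0$, the hypercube $Q_d$ fails to be $\frac{C\cdot 2^d}{d}$-minor-universal.
\end{theorem}

Their proof, which is the only earlier one we know, starts from a $3$-regular expander supplied by a theorem of Bollob\'as on random regular graphs \cite{Bol}. It turns a minor into a subdivision, applies expansion to each coordinate cut, and uses a binomial tail estimate to show that the subdivision is too large to fit in $Q_d$.

Another approach to such bounds is to count minors. In this way Krivelevich and Nenadov \cite[Theorem 1.5]{KN}, improving on Chuzhoy and Nimavat \cite{CN}, obtained the upper bound $O(N\log(D+2)/\log N)$ for every host with $N$ vertices and average degree $D>1$. For $Q_d$ this is too large by a factor of $\log d$.

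We show that counting does prove Theorem~\ref{thm:main}, provided that we record just one point from each branch set instead of the whole set. The proof, in Section~\ref{sec:upper}, consists of an injection and a one-line binomial estimate. It involves no expansion, subdivisions or cuts, and does not depend on the rest of the paper. So that both bounds are available in one place, Section~\ref{sec:lower} gives a simplified proof of the lower bound.

\section{Lower bound by routing}\label{sec:lower}

We keep the plan of \cite{BKT,HMSTTT}, which is to route a permutation in a smaller cube and let a cycle in the remaining coordinates play the role of time. The difference is that we route only one parity class of the cube, so that there are no collisions to repair. The following lemma adapts the classical two-colouring argument for the Bene\v{s} network \cite{Benes,Waksman}.

\begin{lemma}\label{lem:route}
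Let $k\ge1$, let $A$ be one of the two parity classes of $Q_k$, and let $\sigma$ be a permutation of $A$. Place a token on each $x\in A$, with destination $\sigma(x)$. Then the tokens can reach their destinations in exactly $2k-2$ steps, where every token moves along an edge at every step, and no two tokens are at the same vertex at the same time.
\end{lemma}

\begin{proof}
The idea is to share the tokens between two halves of the cube and use induction in each half. For $k=1$ there is nothing to do, so let $k\ge2$. Partition $Q_k$ into squares by fixing the first $k-2$ coordinates; each square contains two vertices of $A$. Pair up the tokens that start in the same square, and also the tokens whose destinations lie in the same square. A union of two perfect matchings is bipartite, so we can colour the tokens $0$ and $1$ with paired tokens receiving different colours.

For $c\in\{0,1\}$, let $H_c$ be the copy of $Q_{k-1}$ with last coordinate $c$, and let $A_c=V(H_c)\setminus A$, which is a parity class of $H_c$. Each square has exactly one vertex in $A_c$, and this vertex is adjacent to both vertices of $A$ in the square. In the first step, move each token of colour $c$ to the vertex of $A_c$ in its square. Now every vertex of $A_c$ holds one token, and these tokens have destinations in distinct squares. By induction, applied in $H_0$ and $H_1$ simultaneously, $2k-4$ further steps bring each token of colour $c$ to the vertex of $A_c$ in the square of its destination. One more step completes the routing.
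\end{proof}

We write $\mybox$ for the Cartesian product of graphs, so that $Q_d=Q_k\mybox Q_{d-k}$.

\begin{theorem}
For every $d\ge1$, the hypercube $Q_d$ is $\frac{2^d}{16d}$-minor-universal.
\end{theorem}

\begin{proof}
Let $G$ have $m$ edges and no isolated vertices, where $1\le m\le 2^d/(16d)$. Put $k=d-\ceil{\log_2(2d)}$. Then $2^k>2^d/(4d)\ge 4m$, and in particular $k\ge3$. A Hamiltonian cycle of $Q_{d-k}$ has at least $2d$ vertices, so it contracts to $C_{2k-1}$. It is therefore enough to find $G$ as a minor of $Q_k\mybox C_{2k-1}$. Number the vertices of this cycle $0,1,\dots,2k-2$ in order.

From a Hamiltonian path of $Q_k$, cut disjoint subpaths $P(v)$ for $v\in V(G)$, where $P(v)$ has $2\deg(v)$ vertices. Exactly half of these vertices are even; name them $v_u$ for $u\in N(v)$. Apply Lemma~\ref{lem:route} to a permutation of the even vertices that exchanges $u_v$ and $v_u$ for all $uv\in E(G)$. For each edge $uv$, select one of the two tokens starting at $u_v$ and $v_u$. If its successive positions are $w_0,\dots,w_{2k-2}$, then
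\[
(w_0,0),\ (w_0,1),\ (w_1,1),\ (w_1,2),\ \dots,\ (w_{2k-2},2k-2),\ (w_{2k-2},0)
\]
is a path between $P(u)\times\{0\}$ and $P(v)\times\{0\}$.

This path meets layer $0$ only at its ends, and meets layer $t\ne0$ only at $(w_{t-1},t)$ and $(w_t,t)$. Different tokens have different positions at any one time, and positions at times $t-1$ and $t$ have opposite parities. Hence the $m$ paths are disjoint. Contracting each of them to an edge, and each $P(v)\times\{0\}$ to a vertex, gives a copy of $G$.
\end{proof}

\section{Tight upper bound by counting}\label{sec:upper}

We now prove Theorem~\ref{thm:main}. The idea is to encode a permutation by two paths on the same vertex set. If their union is a minor of $Q_d$, then each path traces out a sequence of points of small total length, and there are too few such sequences to account for all permutations. The observation that $\abs{V(Q_d)}$ limits the total Hamming length of the edges is taken from \cite{HMSTTT}, where it is applied to a subdivision.

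\begin{theorem}\label{thm:upper}
For every $d\ge1$, the hypercube $Q_d$ is not $\frac{51\cdot 2^d}{d}$-minor-universal.
\end{theorem}

\begin{proof}
Let $n=\ceil{25\cdot 2^d/d}$. For a permutation $\pi$ of $\{1,\dots,n\}$, let $G_\pi$ be the union of the two paths
\[
0,1,2,\dots,n \qquad\text{and}\qquad 0,\pi(1),\pi(2),\dots,\pi(n).
\]
This graph has no isolated vertices and at most $2n\le 51\cdot 2^d/d$ edges. Suppose that every $G_\pi$ is a minor of $Q_d$.

Call a sequence $(y_0,\dots,y_n)$ of vertices of $Q_d$ \emph{short} if $y_0=\mathbf 0$ and $\sum_{i=1}^n\norm{y_i-y_{i-1}}_1\le 2\cdot 2^d$, and let $T$ be the number of short sequences. Given $\pi$, fix branch sets $B_0,\dots,B_n$ for $G_\pi$ and pick any points $x_i\in B_i$. By the symmetry of the cube, we may take $x_0=\mathbf 0$. For each edge $ij$ of $G_\pi$, the set $B_i\cup B_j$ is connected, so
\begin{equation}\label{eq:edge}
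\norm{x_i-x_j}_1\le\abs{B_i}+\abs{B_j}.
\end{equation}
As $\sum_i\abs{B_i}\le 2^d$, summing \eqref{eq:edge} along each of the two paths shows that
\[
(x_0,x_1,\dots,x_n) \qquad\text{and}\qquad (x_0,x_{\pi(1)},\dots,x_{\pi(n)})
\]
are both short. The points $x_i$ are distinct, so this pair of sequences determines $\pi$. Therefore $n!\le T^2$.

A short sequence is determined by the set of pairs $(i,j)$ such that $y_{i-1}$ and $y_i$ differ in coordinate $j$. This set contains at most $2\cdot 2^d$ of the $nd$ possible pairs, and $2\cdot 2^d\le nd/12$. By the binomial theorem,
\[
T\le\sum_{k\le nd/12}\binom{nd}{k}\le\sum_{k=0}^{nd}\binom{nd}{k}8^{nd/12-k}=\Bigl(2^{1/4}\cdot\frac98\Bigr)^{nd}<1.8^{nd/2}.
\]
Hence $(n/e)^n\le n!<1.8^{nd}$. Since $2^d/1.8^d=(1+1/9)^d>d/9$, we obtain
\[
n<e\cdot 1.8^d<\frac{9e\cdot 2^d}{d}<\frac{25\cdot 2^d}{d},
\]
contrary to the choice of $n$.
\end{proof}

\begin{remark}
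Although this is not needed for Theorem~\ref{thm:main}, inequality \eqref{eq:edge} also shortens the coordinate-cut argument of \cite{HMSTTT} for the particular graphs excluded there. Let $G$ be $3$-regular with $n\ge45\cdot 2^d/d$ vertices, and assume that at least $0.18\abs{S}$ edges leave each set $S$ of at most $n/2$ vertices. If $G$ is a minor of $Q_d$, pick a point $x_v$ in each branch set, and reflect the cube so that each coordinate equals $1$ for at most half of these points. Applying expansion in each coordinate, and then \eqref{eq:edge}, gives
\[
0.18\sum_v\norm{x_v}_1\le\sum_{uv\in E(G)}\norm{x_u-x_v}_1\le3\cdot 2^d.
\]
Thus the average of $\norm{x_v}_1$ is at most $3d/8$. By convexity, and because the points are distinct, $n\cdot 2^{-3d/8}\le\sum_v2^{-\norm{x_v}_1}\le(3/2)^d$. This yields the contradiction $n<1.95^d<39\cdot 2^d/d$.
\end{remark}

\end{document}
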